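\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar s}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Similarity Self-Joins in One Pass:\\ Beyond Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of pairs of equal items in a stream can be estimated in logarithmic space by hashing. When pairs are counted by similarity instead, one pass is known to require linear space in general. We identify the similarities that are easy. Let $\theta$ be the factor up to which a similarity satisfies the Cauchy--Schwarz inequality. We show that $\tilde O(\theta^2/\eps^2)$ stored points suffice, and that $\Omega(\theta^2)$ bits are necessary for translation-invariant similarities that vanish at infinity. In particular, in \emph{every} metric space, polylogarithmically many points suffice to output a value between $1-\eps$ times the number of pairs within distance $r$ and the number of pairs within distance $2r$. In Euclidean space of any dimension, $2$ can be replaced by any constant above $\sqrt2$, whereas every constant below $\sqrt2$ requires linear space. The sum of a nonnegative, normalized, positive semidefinite kernel matrix can be estimated with polylogarithmically many kernel evaluations per point. Our sketch is a thinned uniform sample, which we analyze through a quantity similar to the emulation overhead of Cohen, Geri, and Pagh (ICML 2020).
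\end{abstract}

\section{Introduction}

The self-join size of a dataset, also called its second frequency moment, is the number of ordered pairs of equal items. Alon, Matias, and Szegedy~\cite{AMS} showed how to estimate it in one pass and logarithmic space. Their sketch depends on the fact that equal items have equal hash values. Documents, images, and embedding vectors are rarely equal, however, and for such data the quantity of interest is the number of \emph{similar} pairs.

We consider a stream of points $x_1,\dots,x_n$ and a similarity function $s$ with values in $[0,1]$. The \emph{similarity self-join size} is
\[ J(s)=\sum_{i,j} s(x_i,x_j). \]
For the distance threshold $s_r(x,x')=I_{\dist(x,x')\le r}$, this is the output size of a similarity join, and up to normalization it is the correlation integral of the data. For a kernel $s$, it is the sum of the kernel matrix.

Small sketches are known when the similarity can be brought back to equality or to an explicit inner product. Grids and dyadic decompositions do this in low dimension~\cite{DGR,WWGF}, and feature maps do it for particular kernels~\cite{Ahle,PT}. Locality-sensitive hashing has also been used for join size estimation~\cite{LNS}, but making far pairs collide with probability about $1/n$ costs a polynomial factor when ``far'' means a constant multiple of $r$. For a positive semidefinite kernel that is available only through its values, a uniform sample of about $\sqrt n$ points suffices~\cite{BIMW}.

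On the negative side, Liu and Zhang~\cite{LZ} studied the moments of the degrees $\sum_j s(x_i,x_j)$, of which $J(s)$ is the first. They showed that general similarities require $\Omega(n)$ bits in one pass. Zhang then gave one-pass algorithms for cosine similarity, with space governed by the dimension~\cite{Zcos}, and for the Gaussian kernel in fixed dimension~\cite{Zgauss}. This line of work raises the question of \emph{which similarities admit small one-pass sketches}, especially in high dimension. We answer it for the self-join size.

\medskip
{\bf A characterization.}
As in near neighbor search, we allow some slack. Given similarities $s\le\bs$, we ask for a number $Z$ with
\begin{equation}\label{goal}
(1-\eps)J(s)\le Z\le J(\bs).
\end{equation}
The case $\bs=s$ is ordinary estimation. For multisets $A$ and $B$, let $s(A,B)$ be the total similarity between them, and let $\theta$ be the least factor for which
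\[ s(A,B)\le\theta\sqrt{\bs(A,A)\,\bs(B,B)} \]
always holds. We achieve \eqref{goal} by storing $\tilde O(\theta^2/\eps^2)$ points, where $\tilde O$ hides powers of $\log n$ (Theorem~\ref{main}). The algorithm accesses points only by evaluating $\bs$. Conversely, for translation-invariant similarities that vanish at infinity, every algorithm needs $\Omega(\theta^2)$ bits on long enough streams (Theorem~\ref{lower}).

\medskip
{\bf Distance thresholds.}
In every metric space, the pair $(s_r,s_{2r})$ has $\theta=1$. Polylogarithmically many points therefore suffice even for distances, such as edit distance, for which no comparably good hashing is known. In $\ell_q$ we find a sharp transition at slack $c_q=\max\{2^{1/q},2^{1-1/q}\}$. Above $c_q$ the number of stored points is polylogarithmic in any dimension. Below $c_q$ the space is $\Omega(n)$ bits already in dimension $O(\log n)$ (Corollary~\ref{lq}). The Euclidean value $\sqrt2$ is also the threshold for streaming diameter~\cite{AS}. To our knowledge, no polylogarithmic bound was known in high dimension for any constant slack.

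We also treat $p$-way self-joins. With slack $4$, they cost $\tilde O(n^{1-2/p}/\eps^2)$ points in every metric space (Theorem~\ref{multi}). This exponent is optimal even for equality.

\medskip
{\bf Kernel sums.}
No slack is needed for nonnegative positive semidefinite kernels with unit diagonal, or for polynomially decaying kernels in arbitrary metric spaces (Corollary~\ref{kernels}). For the first class, this improves the $\sqrt n$ bound to a polylogarithmic one, and it covers the Gaussian kernel in every dimension. The sketch of~\cite{AMS} would also apply to this class if one could evaluate a Gaussian process with covariance $s$ at each point. What is new for this class is that a few kernel values per point are enough.

\medskip
{\bf Emulating the ideal sample.}
Our analysis parallels an idea of Cohen, Geri, and Pagh~\cite{CGP}, whose terminology we adopt. When the ideal weighted sample is too expensive, they take a cheaper one and pay for the mismatch by a multiplicative \emph{overhead} in sample size. They show that the overhead is small for Zipf-like frequencies, and that the sample can certify its own quality. Their work concerns keys that are compared by equality.

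Here the ideal sample would favor points of high degree, which are not recognizable on arrival. We sample uniformly, count the later neighbors of each sampled point, and thin out points whose counts grow slowly. The Cauchy--Schwarz inequality forces the points that are at risk at any one moment to have a sub-Zipfian profile with exponent $1/2$. This gives a harmonic overhead, as in~\cite{CGP}. Frequent thinning is itself a certificate that the join is large.

Several ingredients are borrowed. Counting later occurrences of a sampled item goes back to~\cite{AMS} and to sample-and-hold~\cite{EV}. Discarding counters that grow slowly appears in pick-and-drop sampling~\cite{BO}. The closest algorithm is that of Jayaram, Woodruff, and Zhou~\cite{JWZ}, who find $\ell_2$ heavy hitters by comparing only counters of similar age. Their moment estimator then subsamples the universe of keys, which has no counterpart for a non-transitive similarity. Our confidence bounds follow Catoni~\cite{Catoni}.

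\medskip
{\bf Organization.}
Section~\ref{sec:prelim} defines the overhead that we use. Section~\ref{sec:sketch} describes and analyzes the sketch. Section~\ref{sec:comb} proves the characterization and applies it to distances and kernels. Section~\ref{sec:multi} treats multi-way joins.

\section{Preliminaries}\label{sec:prelim}

A \emph{similarity} on a set $\mathcal X$ is a symmetric function $s:\mathcal X\times\mathcal X\to[0,1]$ with $s(x,x)=1$. For finite multisets, $s(A,B)=\sum_{x\in A}\sum_{x'\in B}s(x,x')$. We identify a set of stream positions with the multiset of its points, so that $J(s)=s([n],[n])\ge n$. For similarities $s\le\bs$, the \emph{Cauchy--Schwarz constant} is
\[
\theta_m(s,\bs)=\sup_{1\le|A|,|B|\le m}\ \frac{s(A,B)}{\sqrt{\bs(A,A)\,\bs(B,B)}}\ \ge 1 .
\]

The stream is in an arbitrary order that is fixed in advance. An upper bound on $n$ suffices for setting all parameters. We measure sketch size in \emph{records}, each holding a point, a sum of similarity values, and $O(\log n)$ further bits. Logarithms are base $2$, and $H_n=\sum_{m\le n}1/m$.

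\paragraph{Forward degrees.}
The \emph{forward degree} of position $i$ at time $t\ge i$ is
\[ d_i(t)=\sum_{j=i}^t\bs(x_i,x_j)\ge1, \qquad\text{and we write } d_i=d_i(n). \]
A sketch that keeps $x_i$ from its arrival can maintain $d_i(t)$ exactly. By symmetry,
\begin{equation}\label{forward}
\bs(A,A)\le2\sum_{i\in A}d_i(t)\qquad\text{for all }A\subseteq[t].
\end{equation}
For an integer $p\ge2$, let $\varphi(d)=d^p-(d-1)^p$ and $\Phi=\sum_i\varphi(d_i)$. The function $\varphi$ is increasing on $[1,\infty)$, and $d^{p-1}\le\varphi(d)\le pd^{p-1}$. For $p=2$ we have $\varphi(d)=2d-1$ and $\Phi=J(\bs)$. Larger $p$ is needed only in Section~\ref{sec:multi}.

\subsection{Witnesses and Overhead}

Suppose position $i$ is sampled independently with probability $\pi_i$. The inverse probability estimate of $\sum_iy_i$ then has variance at most $\sum_iy_i^2/\pi_i$. Normalized by the sample size and by $(\sum_iy_i)^2$, this is the estimation overhead of~\cite{CGP}. Our sketch lowers $\pi_i$ only for groups of points whose current degrees are small, so the relevant sets are
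\[ \Lambda(t,\Delta)=\{i\le t: d_i(t)\le\Delta\}. \]

\begin{definition}\label{witness}
A \emph{witness} with \emph{mass} $Y$ and \emph{overhead} $h$ is a vector $\boldsymbol y$ with $0\le y_i\le\varphi(d_i)$ and $\sum_iy_i=Y\ge n$, such that for all $t$ and all $\Delta\ge1$,
\[ \sum_{i\in\Lambda(t,\Delta)}y_i^2\le h\,\Delta\,Y^{2-2/p}. \]
\end{definition}

A witness is a part of $\Phi$ that the sketch is able to see. It appears only in the analysis.

\subsection{Standard Tools}

If $X$ is a sum of independent indicators with mean $\mu\le\mu'$, then $\Pr[X\ge2\mu']\le e^{-\mu'/3}$ and $\Pr[X\le\mu/2]\le e^{-\mu/8}$. The Caro--Wei inequality states that every graph has an independent set of size at least $\sum_v1/(1+\deg v)$; see~\cite{AlonSpencer}. In the \textsc{Index} problem, Alice holds $z\in\{0,1\}^N$ and sends one message to Bob, who holds $i$ and must output $z_i$. Success probability $2/3$ requires $\Omega(N)$ bits, even with shared randomness~\cite{KNR}.

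\section{The Sketch}\label{sec:sketch}

The sketch never overestimates, except with small probability, and it captures almost all the mass of any given witness.

\begin{theorem}\label{sketch}
Let $\eps,\delta\in(0,1)$ and $h\ge1$, and set
\[
L=\lfloor\log n\rfloor+1,\qquad \beta=\ln\frac{4(p+1)L}{\delta},\qquad K=\left\lceil\frac{256\,h\,n^{1-2/p}L\beta}{\eps^2}\right\rceil .
\]
For every stream, the following hold together with probability at least $1-\delta$. The sketch keeps $O(KL^3)$ records at all times. Its output satisfies $Z\le\Phi$. If the stream has a witness with mass $Y$ and overhead $h$, then $Z\ge(1-\eps)Y$. Each update evaluates $\bs$ once per record.
\end{theorem}

\subsection{Implementation}

Position $i$ is at \emph{level} $j\in\{0,\dots,L-1\}$ at time $t$ if $2^j\le d_i(t)<2^{j+1}$. It enters level $0$ on arrival. Degrees grow by at most $1$ per step, so no level is skipped.

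We use the sampling rates $2^{-a}$ for $a\in\{0,\dots,L\}$. Every position receives \emph{mark} $(a,j)$ with probability $2^{-a}$, independently over positions and pairs $(a,j)$. It also receives an independent uniform $u_i\in[0,1)$, of which only the first $L$ bits matter.

On arrival, a position is \emph{$a$-active} for every $a$. \emph{Clock} $(a,j)$ counts the positions with mark $(a,j)$ that enter level $j$ while $a$-active. When its count is at least $K$, the clock \emph{rings}. The count is then reset, and all positions currently at level $j$ become $a$-inactive for good. These definitions apply to all positions, whether or not they are stored.

The sketch stores two kinds of lists.
\begin{itemize}
\item Clock $(a,j)$ stores the positions with mark $(a,j)$ that are $a$-active and below level $j$.
\item The \emph{main sample} stores the positions $i$ that are $a$-active for some $a$ with $u_i<2^{-a}$, together with their activity bits for all $a$.
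\end{itemize}
Once a position fails one of these conditions, it fails it forever. Hence every position that is needed has been stored since its arrival, and its degree is exact. Algorithms~\ref{alg:process} and~\ref{alg:estimate} give the details.

\begin{algorithm2e}[ht]
\caption{Similarity Self-Join (Data Processing)}\label{alg:process}
\DontPrintSemicolon
Initially all counts $c_{a,j}$ and ring totals $N_{a,j}$ are $0$\;
\ForEach{arriving point $x_t$}{
Add $\bs(x_i,x_t)$ to the degree of every stored position $i$\;
Draw $u_t$ and the marks of $t$; give $t$ degree $1$ and make it $a$-active for all $a$\;
\ForEach{$(a,j)$}{
Add to $c_{a,j}$ the number of $a$-active positions with mark $(a,j)$ that have just entered level $j$\;
}
\ForEach{$(a,j)$ with $c_{a,j}\ge K$}{
$c_{a,j}\gets0$;\quad $N_{a,j}\gets N_{a,j}+1$\;
Make all positions at level $j$ $a$-inactive\;
}
Keep in each list only the positions that satisfy its condition\;
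}
\end{algorithm2e}

\begin{algorithm2e}[ht]
\caption{Similarity Self-Join (Estimator Computation)}\label{alg:estimate}
\DontPrintSemicolon
\ForEach{$a\in\{0,\dots,L\}$}{
$R_a\gets2^{a-2}K\sum_j2^jN_{a,j}$;\qquad $C_a\gets n(R_a/n)^{p-1}$\;
}
\ForEach{$i$ in the main sample}{
$\pi_i\gets\max\{2^{-a}: i\text{ is $a$-active}\}$\;
}
\ForEach{$\lambda\in\{8\beta/(\eps2^m): m=1,\dots,(p+1)L\}$}{
$\displaystyle Z_\lambda\gets\sum_{i:\pi_i=1}\varphi(d_i)+\frac1\lambda\Big(\sum_{i:u_i<\pi_i<1}\ln\big(1+\lambda\varphi(d_i)/\pi_i\big)-\beta\Big)$\;
}
Return the largest of all the values $C_a$ and $Z_\lambda$\;
\end{algorithm2e}

\subsection{Analysis}

We define $\pi_i$ as in Algorithm~\ref{alg:estimate} for every position, with $\pi_i=0$ if $i$ ends up inactive for all $a$. The vector $\boldsymbol\pi$ is determined by the marks, and the final main sample is $\{i:u_i<\pi_i\}$. Let $n_j=|\{i:d_i\ge2^j\}|$.

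\begin{lemma}\label{clocks}
With probability at least $1-\delta/2$, both of the following hold.
\begin{enumerate}
\item[(i)] $KN_{a,j}\le2^{1-a}n_j$ for all $a$ and $j$.
\item[(ii)] At the end of every step, the sketch has at most $4KL^2(L+1)$ records.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X$ be the number of positions with $d_i\ge2^j$ that have mark $(a,j)$. Its mean is $\mu=2^{-a}n_j$. A position enters a level only once, so $KN_{a,j}\le X$. If $\mu\ge K/2$, then $X\le2\mu$ except with probability $e^{-K/6}$. If $\mu<K/2$, then $X<K$, and so $N_{a,j}=0$, except with the same probability.

(ii) Fix $(a,j)$. List the positions that enter level $j$ while $a$-active, in order of entry time and with ties broken by position. By induction on $j$, this list is determined by the marks $(a,j')$ with $j'<j$. It is therefore independent of the marks $(a,j)$. Any given $2^{a+1}K$ consecutive entries contain $2K$ such marks in expectation, and at least $K$ except with probability $e^{-K/4}$. Suppose this holds for all of the at most $n$ choices of consecutive entries.

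Let $V$ be the set of $a$-active positions at level $j$ at the end of step $t$. All of them entered the level after the last ring of clock $(a,j)$, if there was one. The entries since that ring are consecutive in the list and contain fewer than $K$ marks. Hence $|V|<2^{a+1}K$.

The set $V$ is determined by the marks $(a,j')$ with $j'\le j$. So it is independent of the events $u_i<2^{-a}$ and of the marks $(a,j'')$ with $j''>j$. These define at most $L$ samples of rate $2^{-a}$. For each of them, the probability that $|V|<2^{a+1}K$ and that $4K$ or more members of $V$ are sampled is at most $e^{-2K/3}$. Every record belongs to one of these samples for some $(a,j)$, which gives the bound.

We have excluded at most $6nL^3$ events. Each has probability at most $e^{-K/6}\le(\delta/(12L))^{42L}$. Since $n<2^L$, their total probability is at most $\delta/2$.
\end{proof}

The next lemma shows that the rings are both a lower bound on $\Phi$ and an upper bound on the harm done by thinning.

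\begin{lemma}\label{rings}
Suppose the marks satisfy Lemma~\ref{clocks}(i). Then $C_a\le\Phi$ for all $a$, and $\pi_i>0$ for all $i$. Moreover, if $\boldsymbol y$ is a witness with mass $Y$ and overhead $h$, and $C_a<Y$ for all $a$, then
\[ W:=\sum_{i:\pi_i<1}\frac{y_i^2}{\pi_i}\le\frac{\eps^2Y^2}{16\beta}. \]
\end{lemma}
\begin{proof}
We have $R_a\le\frac12\sum_j2^jn_j\le\sum_id_i$. By convexity, $C_a\le\sum_id_i^{p-1}\le\Phi$. Also $KN_{L,j}\le2^{1-L}n<2$, so the clocks with $a=L$ never ring, and $\pi_i\ge2^{-L}$.

If $\pi_i=2^{-(a+1)}$, then $i$ became $a$-inactive. This happened at a time $t$ when some clock $(a,j)$ rang and $i$ was at level $j$, so $i\in\Lambda(t,2^{j+1})$. Applying Definition~\ref{witness} to each ring gives
\[
W\le\sum_{a=0}^{L-1}2^{a+1}\sum_jN_{a,j}\,h\,2^{j+1}Y^{2-2/p}=\frac{16hY^{2-2/p}}{K}\sum_{a=0}^{L-1}R_a .
\]
Since $C_a<Y$, $Y\ge n$, and $1/(p-1)\le2/p$, we have $R_a<n(Y/n)^{1/(p-1)}\le n^{1-2/p}Y^{2/p}$. Thus $W\le16hLn^{1-2/p}Y^2/K$, and the choice of $K$ completes the proof.
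\end{proof}

\begin{lemma}\label{confidence}
Fix $\lambda>0$, a witness $\boldsymbol y$, and marks for which all $\pi_i$ are positive. Over the choice of the $u_i$, each of the inequalities
\[ Z_\lambda\le\Phi\qquad\text{and}\qquad Z_\lambda\ge Y-\lambda W-2\beta/\lambda \]
fails with probability at most $e^{-\beta}$. The first does not require a witness.
\end{lemma}
\begin{proof}
All sums and products in this proof range over the positions with $\pi_i<1$. The variables $\xi_i=I_{u_i<\pi_i}/\pi_i$ are independent, with $\E[\xi_i]=1$ and $\E[\xi_i^2]=1/\pi_i$. First,
\[ \E\Big[\prod(1+\lambda\varphi(d_i)\xi_i)\Big]\le\exp\Big(\lambda\sum\varphi(d_i)\Big). \]
By Markov's inequality, $\sum\ln(1+\lambda\varphi(d_i)\xi_i)\le\lambda\sum\varphi(d_i)+\beta$ except with probability $e^{-\beta}$. This is the first claim.

Second, $1/(1+z)\le1-z+z^2$ for $z\ge0$, so
\[ \E\Big[\prod(1+\lambda y_i\xi_i)^{-1}\Big]\le\exp\Big(-\lambda\sum y_i+\lambda^2W\Big). \]
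Hence $\sum\ln(1+\lambda y_i\xi_i)\ge\lambda\sum y_i-\lambda^2W-\beta$ except with probability $e^{-\beta}$. The second claim follows because $\varphi(d_i)\ge y_i$ for every position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sketch}]
Lemma~\ref{clocks} gives the size bound. Condition on marks that satisfy its part (i). All $C_a$ are at most $\Phi$ by Lemma~\ref{rings}. All $Z_\lambda$ are at most $\Phi$ except with probability $(p+1)Le^{-\beta}=\delta/4$.

Now fix a witness. If some $C_a\ge Y$, we are done. Otherwise, the bound on $W$ in Lemma~\ref{rings} applies. Since $1\le Y\le n^{p+1}$, one of the values of $\lambda$ lies in $[4\beta/(\eps Y),\,8\beta/(\eps Y))$. For this value, $\lambda W\le\eps Y/2$ and $2\beta/\lambda\le\eps Y/2$. So $Z_\lambda\ge(1-\eps)Y$ except with probability $e^{-\beta}\le\delta/4$. The failure probabilities add up to at most $\delta$.
\end{proof}

\section{Similarity--Slack Combinations}\label{sec:comb}

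In this section $p=2$. We first show that every stream has a witness of mass at least $J(s)$ whose overhead is controlled by $\theta$. We then prove a matching lower bound and evaluate $\theta$ for distances and kernels.

\subsection{Bounding the Overhead}

\begin{lemma}\label{zipf}
Let $\boldsymbol y\ge0$. If $(\sum_{i\in A}y_i)^2\le M|A|$ for all $A\subseteq\Lambda$, then $\sum_{i\in\Lambda}y_i^2\le MH_n$.
\end{lemma}
\begin{proof}
Take $A$ to be the positions of the $m$ largest values in $\Lambda$. This shows that the $m$-th largest value is at most $\sqrt{M/m}$. Now square and sum over $m$.
\end{proof}

The natural witness consists of the forward degrees under $s$. When it has a large overhead, some set of points must have very many neighbors. These neighbors are then similar to one another under $\bs$, and they provide a heavier witness.

\begin{lemma}\label{exists}
Let $\theta\ge\theta_n(s,\bs)$. Every stream has a witness with mass at least $J(s)$ and overhead $64\theta^2H_n$.
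\end{lemma}
\begin{proof}
Define
\[ \Gamma=\max_{\emptyset\ne A\subseteq[n]}\frac{s(A,[n])^2}{\bs(A,A)}. \]
By \eqref{forward}, every $A\subseteq\Lambda(t,\Delta)$ satisfies $\bs(A,A)\le2\Delta|A|$.

\emph{Case 1: $\Gamma\le8\theta^2J(s)$.} Let $y_i=2\sum_{j\ge i}s(x_i,x_j)-1$. Then $0\le y_i\le\varphi(d_i)$ and $Y=J(s)$. For $A\subseteq\Lambda(t,\Delta)$,
\[ \Big(\sum_{i\in A}y_i\Big)^2\le4s(A,[n])^2\le8\Gamma\Delta|A|\le64\theta^2Y\Delta|A| . \]
Lemma~\ref{zipf} gives overhead $64\theta^2H_n$.

\emph{Case 2: $\Gamma>8\theta^2J(s)$.} Let $A^*$ attain the maximum, and set
\[
\ell_i=s(A^*,\{i\}),\qquad \ell=\sum_i\ell_i,\qquad \sigma=\bs(A^*,A^*),\qquad \rho=\frac{\ell}{4\theta^2\sigma},
\]
so that $\Gamma=\ell^2/\sigma$. Let $y_i=\min\{d_i,\rho\ell_i\}\le\varphi(d_i)$.

To bound the mass, let $B=\{i:d_i<\rho\ell_i\}$ and $\ell_B=\sum_{i\in B}\ell_i=s(A^*,B)$. By \eqref{forward}, $\bs(B,B)\le2\rho\ell_B$. Hence
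\[ \ell_B^2\le\theta^2\sigma\,\bs(B,B)\le2\theta^2\sigma\rho\,\ell_B=\tfrac12\ell\,\ell_B, \]
and so $\ell_B\le\ell/2$. Outside $B$ we have $y_i=\rho\ell_i$, which gives
\[ Y\ge\frac{\rho\ell}2=\frac{\Gamma}{8\theta^2}>J(s). \]
To bound the overhead, let $A\subseteq\Lambda(t,\Delta)$. Then
\[
\Big(\sum_{i\in A}y_i\Big)^2\le\rho^2s(A^*,A)^2\le\rho^2\theta^2\sigma\cdot2\Delta|A|=\frac{\Gamma}{8\theta^2}\,\Delta|A|\le Y\Delta|A| .
\]
Lemma~\ref{zipf} gives overhead $H_n$.
\end{proof}

\begin{theorem}\label{main}
Let $s\le\bs$ be similarities and $\theta\ge\theta_n(s,\bs)$. There is a one-pass algorithm that, with probability at least $1-\delta$, keeps
\[ O\Big(\frac{\theta^2}{\eps^2}\,\log^5n\,\log\frac{\log n}{\delta}\Big) \]
records and outputs $Z$ with $(1-\eps)J(s)\le Z\le J(\bs)$. It accesses points only through $\bs$, with one evaluation per record in each update.
\end{theorem}
\begin{proof}
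Apply Theorem~\ref{sketch} with $p=2$ and $h=64\theta^2H_n$ to the witness of Lemma~\ref{exists}.
\end{proof}

\begin{remark}
The proof uses the inequality that defines $\theta$ only for subsets of the actual stream. The guarantee therefore also applies to well-behaved inputs of a similarity that is hard in the worst case. On all other inputs, $Z$ is still a valid lower bound on $J(\bs)$ with probability $1-\delta$.
\end{remark}

\subsection{A Matching Lower Bound}

The next bound applies to all one-pass algorithms, including those that read coordinates and have free access to random bits.

\begin{theorem}\label{lower}
Let $s\le\bs$ be translation-invariant similarities on a nonzero normed space, with $\bs(x,x')\to0$ as $\|x-x'\|\to\infty$. Let $A$ and $B$ be nonempty multisets of at most $m$ points each, and let
\[ \theta=\frac{s(A,B)}{\sqrt{\bs(A,A)\,\bs(B,B)}}\ge2\alpha \qquad\text{for some }\alpha\ge1. \]
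A one-pass algorithm that outputs a value in $[J(s)/\alpha,\,J(\bs)]$ with probability $2/3$ on all streams of length at most $2m^3$ needs $\Omega(\theta^2/\alpha^2)$ bits. If $|A|=1$ and $s(A,B)=\bs(B,B)=m$, then streams of length at most $2m$ suffice.
\end{theorem}
\begin{proof}
Let $a=\bs(A,A)$, $b=\bs(B,B)$, and $N=\lfloor\theta^2/(4\alpha^2)\rfloor$. We have $|A|\le a\le m^2$, $|B|\le b\le m^2$, and $s(A,B)\le|A||B|$. Hence $\theta\le m$ and $1\le N\le m^2/4$.

If $Na\ge b$, set $\mu=1$ and $\nu=\lceil\sqrt{Na/b}\,\rceil$. Otherwise, set $\mu=\lceil\sqrt{b/(Na)}\,\rceil$ and $\nu=1$. The numbers $P=N\mu^2a$ and $Q=\nu^2b$ are then within a factor $4$ of each other, so $P+Q\le\frac52\sqrt{PQ}$.

We reduce from \textsc{Index}. Fix translation vectors $v_1,\dots,v_N$. Alice inserts $\mu$ copies of $A+v_k$ for every $k$ with $z_k=1$, and sends the state of the algorithm. Bob inserts $\nu$ copies of $B+v_i$. We take the $v_k$ so far apart that pairs from different translates contribute at most $1/2$ to $J(\bs)$ in total.

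If $z_i=0$, then, since $P+Q\ge2$,
\[ J(\bs)\le P+Q+\tfrac12\le\tfrac54(P+Q)<4\sqrt{PQ}. \]
If $z_i=1$, then
\[ J(s)\ge2\mu\nu\,s(A,B)=2\theta\sqrt{PQ/N}\ge4\alpha\sqrt{PQ}. \]
So Bob can recover $z_i$, and the state has $\Omega(N)$ bits.

The stream has length at most $N\mu|A|+\nu|B|$. In the first case $\nu\le2\sqrt{Na}\le m^2$, and in the second $N\mu\le2\sqrt{Nb}\le m^2$. Both give length at most $2m^3$. In the special case of the statement, $\theta^2=m$ and $Na<b=m$, so the length is at most $2\sqrt{Nm}+m\le2m$.
\end{proof}

For these similarities and constant $\eps\le1/2$, the two theorems place the cost of \eqref{goal} between $\Omega(\theta_m^2)$ bits, for $m=\lfloor(n/2)^{1/3}\rfloor$, and $\tilde O(\theta_n^2)$ records. Thus, for points of polylogarithmic description length, polylogarithmic space is possible if and only if $\theta_n$ is polylogarithmic. When $\theta=\sup_n\theta_n$ is finite, both bounds are $\theta^2$ up to polylogarithmic factors for all large $n$.

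\subsection{Distance Thresholds}

Let $\kappa(r,R)$ be the largest number of points in a closed ball of radius $r$ whose pairwise distances exceed $R$.

\begin{lemma}\label{packing}
In every metric space and for all $R\ge r$, we have $\theta_n(s_r,s_R)\le\kappa(r,R)$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(r,R)$. Let $E$ be the multiset of pairs $(x,x')\in A\times B$ at distance at most $r$. For $x\in A$ let $e_x=s_R(\{x\},A)$, and for $x'\in B$ let $f_{x'}=s_R(\{x'\},B)$.

Fix $x'\in B$, and consider the graph on its $E$-neighbors in $A$ that joins points at distance at most $R$. Its independent sets have size at most $\kappa$, and $1+\deg x\le e_x$. The Caro--Wei inequality gives $\sum_{x:(x,x')\in E}1/e_x\le\kappa$. Symmetrically, $\sum_{x':(x,x')\in E}1/f_{x'}\le\kappa$ for each $x\in A$. Therefore
\[
|E|^2\le\Big(\sum_{(x,x')\in E}\frac{f_{x'}}{e_x}\Big)\Big(\sum_{(x,x')\in E}\frac{e_x}{f_{x'}}\Big)\le\kappa\,s_R(B,B)\cdot\kappa\,s_R(A,A).\qedhere
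\]
\end{proof}

\begin{corollary}\label{metric}
In every metric space, $\tilde O(\eps^{-2})$ records suffice to output a value in $[(1-\eps)J(s_r),\,J(s_{2r})]$. In a $D$-dimensional normed space, $\tilde O(9^D\eps^{-2})$ records suffice to estimate $J(s_r)$ within $1\pm\eps$, with no slack.
\end{corollary}
\begin{proof}
The triangle inequality gives $\kappa(r,2r)=1$. In a $D$-dimensional normed space, at most $3^D$ disjoint balls of radius $r/2$ fit in a ball of radius $3r/2$, so $\kappa(r,r)\le3^D$.
\end{proof}

The next corollary rests on the classical packing thresholds of $\ell_q$ spaces~\cite{WW}. We include the short argument.

\begin{corollary}\label{lq}
Fix $1\le q<\infty$ and $c\ge1$, and let $c_q=\max\{2^{1/q},2^{1-1/q}\}$. Consider the task of outputting a value in $[(1-\eps)J(s_r),\,J(s_{cr})]$ for points in $\ell_q$.
\begin{enumerate}
\item[(i)] If $c>c_q$, then $\tilde O(\eps^{-2})$ records suffice in every dimension.
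\item[(ii)] If $c<c_q$, then $\Omega(n)$ bits are necessary for every constant $\eps<1$, already in dimension $O(\log n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $X'$ denote an independent copy of a scalar random variable $X$. The linear map $X\mapsto X-X'$ has norm at most $2$ on $L_1$ and $L_\infty$, and at most $\sqrt2$ on $L_2$. By Riesz--Thorin interpolation, its norm on $L_q$ is at most $c_q$. Apply this to each coordinate of a point drawn uniformly from $m$ points of the unit ball whose pairwise distances exceed $c$. Summing over coordinates gives $(1-1/m)c^q\le c_q^q$. Hence $\kappa(r,cr)\le1/(1-(c_q/c)^q)$, which is a constant.

(ii) There is a bounded variable $X$ with $\E|X-X'|^q>c^q\,\E|X|^q$. For $q\ge2$, take a uniform sign, for which the ratio of the two expectations is $2^{q-1}$. For $q<2$, take a Bernoulli variable with small mean $\eta$, for which the ratio is $2(1-\eta)$.

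Draw $m=\lfloor n/2\rfloor$ vectors with $O(\log m)$ independent coordinates distributed as $X$. By Hoeffding's inequality and a union bound, with positive probability their smallest pairwise distance is more than $c$ times their largest norm. After scaling, we obtain a set $B$ of $m$ points within distance $r$ of the origin, with pairwise distances above $cr$. Apply the special case of Theorem~\ref{lower} with $A=\{0\}$ and $\alpha=1/(1-\eps)$.
\end{proof}

Since $c_1=2$, the slack in Corollary~\ref{metric} cannot be reduced for general metric spaces.

\subsection{Kernels}

\begin{corollary}\label{kernels}
The sum $J(s)$ can be estimated within $1\pm\eps$ in one pass using
\begin{enumerate}
\item[(i)] $\tilde O(\eps^{-2})$ records, if the similarity $s$ is positive semidefinite;
\item[(ii)] $\tilde O(\tau^2\eps^{-2})$ records, if $s=k(\dist)$ in any metric space, where $k\ge0$ is non-increasing, $k(0)=1$, and $k(z/2)\le\tau k(z)$ for all $z$.
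\end{enumerate}
\end{corollary}
\begin{proof}
We bound $\theta_n(s,s)$. In case (i) it equals $1$, by the Cauchy--Schwarz inequality.

In case (ii), fix $A$ and $B$, and consider the finite set consisting of all distances in $A\cup B$ and their halves. On this set we can write $k(z)=\sum_rw_rI_{z\le r}$ with finitely many weights $w_r\ge0$. By Lemma~\ref{packing} and the Cauchy--Schwarz inequality,
\[
s(A,B)\le\sum_rw_r\sqrt{s_{2r}(A,A)\,s_{2r}(B,B)}\le\Big(\sum_rw_rs_{2r}(A,A)\Big)^{1/2}\Big(\sum_rw_rs_{2r}(B,B)\Big)^{1/2}.
\]
For each distance $z$ we have $\sum_rw_rI_{z\le2r}=k(z/2)\le\tau k(z)$. Hence $\theta_n(s,s)\le\tau$.
\end{proof}

Part (i) includes the Gaussian, Laplacian, and Jaccard kernels. Part (ii) includes $k(z)=1/(1+z^\gamma)$ with $\tau=2^\gamma$, whether or not the resulting kernel is positive semidefinite. Table~\ref{tab} collects the bounds.

\begin{table}[ht]
\centering
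\caption{One-Pass Cost of Similarity Self-Joins}\label{tab}
\begin{tabular}{lll}
\toprule
Similarity & Slack & Cost\\
\midrule
Threshold, any metric & $2$ & $\tilde O(\eps^{-2})$ records\\
Threshold, $\ell_q$, any dimension & $c>c_q$ & $\tilde O(\eps^{-2})$ records\\
Threshold, $\ell_q$, dimension $O(\log n)$ & $c<c_q$ & $\Omega(n)$ bits\\
Threshold, any norm in dimension $D$ & none & $\tilde O(9^D\eps^{-2})$ records\\
Positive semidefinite & none & $\tilde O(\eps^{-2})$ records\\
$1/(1+\dist^\gamma)$, any metric & none & $\tilde O(4^\gamma\eps^{-2})$ records\\
\bottomrule
\end{tabular}
\end{table}

\section{Multi-Way Self-Joins}\label{sec:multi}

Let $J_p(r)$ be the number of ordered $p$-tuples of positions, with repetitions allowed, whose points are pairwise within distance $r$. The factor $n^{1-2/p}$ in Theorem~\ref{sketch} is the worst-case overhead of emulating $\ell_p$ sampling by $\ell_2$ sampling~\cite{CGP}. We show that general metrics add only polylogarithmic factors to it.

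\begin{theorem}\label{multi}
For every fixed integer $p\ge3$ and every metric space, $\tilde O(n^{1-2/p}\eps^{-2})$ records suffice to output, in one pass and with probability $2/3$, a value in $[(1-\eps)J_p(r),\,J_p(4r)]$.
\end{theorem}
\begin{proof}
We run the sketch with $\bs=s_{2r}$. The term $\varphi(d_i)$ counts the tuples whose smallest position is $i$ and whose points are all within distance $2r$ of $x_i$. Hence $\Phi\le J_p(4r)$. It remains to find a witness with mass at least $J_p(r)$ and overhead $p^2$.

Let $B_i=\{j\ge i:\dist(x_i,x_j)\le r\}$, $b_i=|B_i|$, and $Y_0=\sum_i\varphi(b_i)$. Counting tuples by their smallest position gives $Y_0\ge J_p(r)\ge n$. Call a set of positions \emph{separated} if its pairwise distances exceed $2r$. Let $\Gamma$ be the maximum of $\sum_{i\in I}b_i^p$ over separated sets $I$. Since $2p-2\ge p$, every separated $I$ satisfies
\begin{equation}\label{sep}
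\sum_{i\in I}\varphi(b_i)^2\le p^2\sum_{i\in I}b_i^{2p-2}\le p^2\,\Gamma^{2-2/p}.
\end{equation}
Each member of $\Lambda(t,\Delta)$ has at most $\Delta-1$ later members within distance $2r$. Greedy coloring in reverse order therefore splits $\Lambda(t,\Delta)$ into at most $\Delta$ separated sets.

If $\Gamma\le Y_0$, take $y_i=\varphi(b_i)$. Applying \eqref{sep} to each color class gives overhead $p^2$.

If $\Gamma>Y_0$, let $I$ attain the maximum. The sets $B_i$ with $i\in I$ are disjoint, and each has diameter at most $2r$. For $j\in B_i$, let $y_j=\varphi(e_j)$, where $e_j\le d_j$ is the number of positions in $B_i$ that are at least $j$. Set $y_j=0$ elsewhere. The sum over each $B_i$ telescopes, so $Y=\sum_{i\in I}b_i^p=\Gamma$. A separated set contains at most one member of $B_i$, so $|\Lambda(t,\Delta)\cap B_i|\le\Delta$. Since $y_j\le\varphi(b_i)$ on $B_i$, inequality \eqref{sep} again gives overhead $p^2$.
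\end{proof}

When distinct points are more than $4r$ apart, both $J_p(r)$ and $J_p(4r)$ equal the $p$-th frequency moment. Estimating it in one pass requires $\Omega(n^{1-2/p})$ bits~\cite{CKS}, so the exponent is optimal.

\begin{remark}
The degree moments $M_{p-1}(r)=\sum_is_r(\{i\},[n])^{p-1}$ studied in~\cite{LZ} satisfy $J_p(r)\le M_{p-1}(r)\le J_p(2r)$. Applying Theorem~\ref{multi} at radius $2r$ thus estimates them with slack $8$. Higher degree moments do not admit an analogue of Corollary~\ref{kernels}(i): for nonnegative cosine similarity in high dimension, the second one already requires linear space~\cite{Zcos}.
\end{remark}

\section{Conclusion}

We showed that the one-pass cost of similarity self-join estimation is governed by the Cauchy--Schwarz constant of the similarity. The upper bound holds for all similarities and uses only comparisons between points. The matching lower bound holds for translation-invariant similarities that vanish at infinity. For distance thresholds in high dimension, the cost drops from linear to polylogarithmic as the slack crosses $c_q$, which is $\sqrt2$ in Euclidean space.

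Several questions remain. We did not optimize the logarithmic factors, we did not show that the full product $\theta^2/\eps^2$ is necessary, and we do not know the best slack for $p\ge3$. Finally, our sketch relies on processing the points in sequence. Unlike the sketches of~\cite{CGP}, it is not composable, and it does not support deletions.

\end{document}
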